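# Strategy Logic with Imperfect Information beyond Hierarchical Instances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berthon, Maubert, Murano, Rubin and Vardi proved that model checking Strategy Logic with imperfect information is decidable on hierarchical instances, where inner strategy quantifiers observe at least as much as outer ones. We prove decidability on the larger class of *quasi-hierarchical* instances. Instead of comparing observations, the definition asks that certain common-knowledge classes contain a bounded number of information sets. It covers hierarchical instances, public actions, and hierarchies that change along a play or are restored only from time to time. Objectives need not be observable.

The result is optimal in two senses. Fix a game, extended with one agent whose choices are recorded but not observed, and a rule saying which observations may be quantified inside which. Then model checking is decidable if and only if all the resulting instances are quasi-hierarchical. The same equivalence holds if we fix instead a quantifier prefix and the orders of information that may occur along a play. When both the game and the prefix are fixed, we prove the equivalence for games with information sets of bounded size, and we refute a natural candidate criterion for the general case.

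## 1 Introduction

Strategy Logic [13, 18] treats strategies as objects that can be quantified and assigned to agents. One model-checking procedure for it therefore solves many problems, among them synthesis, the existence of Nash equilibria and rational synthesis. Berthon, Maubert, Murano, Rubin and Vardi [4] carried this programme over to imperfect information with synchronous perfect recall. In their logic $\mathrm{SL_{ii}}$, each strategy quantifier names the observation on which the strategy may depend.

**Imperfect information.** The existence of winning strategies is undecidable already for two cooperating players with incomparable observations [20, 21]. The main theorem of [4] is that model checking $\mathrm{SL_{ii}}$ is decidable on *hierarchical instances*, in which a quantifier in the scope of another always has a finer observation.

Several known decidable cases lie outside this theorem. Model checking is decidable when all actions are public [2]. Distributed synthesis is decidable when the order among the players changes along a play and, for observable objectives, when the players are totally ordered only infinitely often [9]. Changing hierarchies are left as future work in [4].

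**Main result.** Consider a block of consecutive quantifiers of the same kind. Take any nonempty group $J$ of its observations, together with all observations quantified further inside. We ask that every common-knowledge class of this enlarged group consist of at most $K$ information sets of some member of $J$. The member may depend on the class. An instance is *quasi-hierarchical* if one $K$ works for all its blocks. We prove that model checking is decidable on these instances (Theorem 2.3). Hierarchical instances satisfy the condition with $K=1$.

**Optimality.** We prove three converses.

- For each game, we determine exactly which nesting rules on observations give a decidable fragment (Theorem 5.1). In particular, the full logic is decidable exactly when common-knowledge classes contain boundedly many information sets.
- For each quantifier prefix, we determine exactly which changing hierarchies are decidable (Theorem 5.2). The order may change freely inside a block, and nowhere else.
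- For games with information sets of bounded size, we classify all pairs of a game and a prefix (Theorem 5.3).

In each case the decidable side is the quasi-hierarchical one. We do not classify all pairs of a game and a prefix. We show that no decidable criterion does so (Corollary 5.4), and that bounding the length of chains of information sets is not enough (Proposition 5.5).

**Applications.** We decide distributed synthesis for arbitrary LTL objectives under recurring hierarchical information, which removes the observability assumption of [9]. For the same games we decide the existence of Nash equilibria and cooperative rational synthesis.

**Approach.** For each block we build a chain of auxiliary finite-state observers. Every information set is handed to one of them, and each observer is responsible for boundedly many information sets at a time. The quantifiers of the block can then be replaced by quantifiers for the auxiliary observers, which are hierarchical. The difficulty is that the auxiliary observers must have perfect recall, although the least informed player changes over time.

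**Related work.** The theorem of [4] has been extended to knowledge operators [16] and to pushdown arenas [17], both under the hierarchy assumption. We treat neither extension, nor the knowledge operators of [2]. Our auxiliary observers generalise the device of [9], where players are ranked by their current information. To present them as observations we use a construction of Berwanger and Doyen [5].

Finkbeiner and Schewe [14] characterised the architectures with decidable distributed synthesis, and Theorem 5.2 is an analogue for quantifier alternation. Bollig, Bouyer-Decitre, Függer, Ghosh, Nowak and Sznajder [11] recently characterised the message adversaries for which two-process synthesis is decidable. In their decidable case, each common-knowledge class fixes the view that one process had a bounded time earlier, which is a two-player form of our condition. They conclude with the retraction method of [8]. Their undecidability proof spreads counters over common-knowledge classes, as does our proof of Theorem 5.3. Their model allows unbounded messages, so it is not a special case of ours, and they do not consider alternation.

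Some decidable cases depend on the shape of the objective, such as games with recurring common knowledge of the current position [7] and games with a weak adversary [12]. They are not covered here. Our converses concern fragments with unrestricted objectives.

**Outline.** Section 2 defines the logic and quasi-hierarchical instances. Section 3 constructs the auxiliary observers, and Section 4 proves the main theorem. Section 5 contains the converses, Section 6 the applications, and Section 7 concludes.

## 2 SL with imperfect information

### 2.1 Syntax and semantics

We follow [4]. A *game* is a tuple $G=(Ac,V,\tau,\ell,v_\iota,O)$. It has finite sets of actions and positions, a transition function $\tau:V\times Ac^{Ag}\to V$ for a finite set $Ag$ of agents, a labelling $\ell$ by atomic propositions, and an initial position $v_\iota$. For each of finitely many observation symbols $o$, it has an equivalence relation $O(o)$ on $V$.

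A *play* is an infinite path from $v_\iota$, and a *history* is a nonempty finite prefix of a play. The histories form a tree $H$. We write $h\sim_o h'$ if $h$ and $h'$ have the same length and are $O(o)$-equivalent position by position. The classes of $\sim_o$ are the information sets of $o$, which we call *$o$-cells*. An *$o$-strategy* maps histories to nonempty sets of actions and is constant on $o$-cells.

State and path formulas are given by

$$
\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\langle\!\langle x\rangle\!\rangle^o\varphi\mid(a,x)\varphi\mid(a,?)\varphi\mid\mathbf E\psi,
\qquad
\psi::=\varphi\mid\neg\psi\mid\psi\vee\psi\mid\mathbf X\psi\mid\psi\,\mathbf U\,\psi .
$$

A state formula is evaluated at a history, under a partial assignment of strategies to variables and agents. The quantifier $\langle\!\langle x\rangle\!\rangle^o$ chooses an $o$-strategy for $x$. The operator $(a,x)$ gives agent $a$ the strategy of $x$, and $(a,?)$ removes her strategy. The formula $\mathbf E\psi$ holds if $\psi$ holds on some continuation of the current history in which every agent who has a strategy follows it.

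We use the usual abbreviations $\mathbf A,\mathbf F,\mathbf G$, and write $[\![x]\!]^o$ for $\neg\langle\!\langle x\rangle\!\rangle^o\neg$. An *instance* is a pair $(G,\Phi)$ with $\Phi$ a sentence. Model checking asks whether $\Phi$ holds at $v_\iota$ under the empty assignment. All our results also hold when strategies are required to be deterministic.

### 2.2 Components and regular relations

For a set $J$ of observation symbols, the *$J$-components* are the classes of the equivalence relation generated by the $\sim_o$, $o\in J$. These are the common-knowledge classes of the group $J$. We often use two consequences of the definitions:

- The parents of the histories in one cell, or component, lie in one cell, or component.
- The children of the histories in one $o$-cell meet at most $|V|$ $o$-cells.

A relation on histories is *regular* if a finite automaton recognises it by reading its arguments in parallel. A function from $H$ to a finite set is regular if all its preimages are. The relations $\sim_o$, the parent relation, the lexicographic order and the last position are regular. Anything first-order definable from regular relations is effectively regular, and first-order sentences about them are decidable [10].

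### 2.3 Model checking and quasi-hierarchical instances

Cancel all double negations in $\Phi$. A *block* is a maximal run of consecutive quantifiers in a subformula

$$\langle\!\langle x_1\rangle\!\rangle^{o_1}\cdots\langle\!\langle x_m\rangle\!\rangle^{o_m}\varphi .$$

A run of universal quantifiers thus also gives a block. The *type* of the block is $(B,I)$, where $B=\{o_1,\dots,o_m\}$ and $I$ is the set of observation symbols in $\varphi$.

**Definition 2.1.** A pair $(B,I)$ is *$K$-hierarchical* in $G$ if, for every nonempty $J\subseteq B$ and every $(J\cup I)$-component $Z$, there is $o\in J$ such that $Z$ is a union of at most $K$ $o$-cells. An instance is *$K$-hierarchical* if the types of all its blocks are. It is *quasi-hierarchical* if it is $K$-hierarchical for some $K\ge1$.

**Example 2.2 (Hierarchies with delay).** Fix $d\geq0$. Suppose that whenever $p$ is quantified in the scope of $o$, any two $\sim_p$-equivalent histories become $\sim_o$-equivalent once their last $d$ positions are deleted. Given $J$, let $o$ be its outermost member. All histories of a $(J\cup I)$-component then had the same $o$-cell $d$ steps earlier. So the instance is $|V|^d$-hierarchical. The case $d=0$ contains all hierarchical instances of [4].

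Further examples are given in Section 6. Our main result is the following.

**Theorem 2.3.** *Model checking $\mathrm{SL_{ii}}$ is decidable on quasi-hierarchical instances. The bound $K$ need not be given.*

## 3 A hierarchy of auxiliary observations

In this section $(B,I)$ is $K$-hierarchical in $G$ and $r=|B|$. We write $[r]$ for $\{1,\dots,r\}$.

**Proposition 3.1.** *One can compute a number $N$, regular equivalence relations ${\equiv_1}\supseteq\dots\supseteq{\equiv_r}$ on $H$, regular functions $\beta_j$ for $j\in[r]$, and regular functions $\mathrm{lev}_o:H\to[r]$ and $\mathrm{idx}_o:H\to[N]$ for $o\in B$, such that:*

*(a) every $\equiv_j$-class is a union of $I$-components and lies in one $(B\cup I)$-component;*

*(b) $h\equiv_jh'$ if and only if $h,h'$ have the same length and $\beta_j$ agrees on all their prefixes of equal length;*

*(c) $\mathrm{lev}_o$ and $\mathrm{idx}_o$ are constant on $o$-cells, and two histories with the same level $j$ and the same index are $\sim_o$-equivalent if and only if they are $\equiv_j$-equivalent.*

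By (b), $\equiv_j$ is the indistinguishability relation of a finite-state observer. By (c), an $o$-cell is identified by its level, its index, and a class of the observer at that level.

### 3.1 The construction

For $o\in B$, the *fibre* $F_o(h)$ is the set of histories $h'\sim_oh$ that end in the same position as $h$. Define

$$
\mathrm{rank}_o(h)=\bigl|\{p\in B : F_o(h)\text{ meets at most }K\ p\text{-cells}\}\bigr| .
$$

This is a regular function with values in $[r]$, and it is constant on fibres.

Ranks never increase along a play. Indeed, if $hv$ is a history, then appending $v$ maps $F_o(h)$ into $F_o(hv)$, and it keeps histories from distinct $p$-cells in distinct $p$-cells.

Let $R_j$ relate $h$ and $h'$ if

- $h\sim_oh'$ for some $o\in I$, or
- $h\sim_oh'$ for some $o\in B$ with $\mathrm{rank}_o(h)\ge j$ and $\mathrm{rank}_o(h')\ge j$.

Let $\equiv_j$ be the equivalence relation generated by $R_j$. These relations decrease with $j$ and satisfy (a). Because ranks never increase, $\equiv_j$-equivalent histories have $\equiv_j$-equivalent parents.

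### 3.2 Pieces

We bound the classes of $\equiv_j$ through a recursive decomposition. It serves only in the analysis and is never computed.

A *piece of depth* $1$ is a pair $(Z,B)$ with $Z$ a $(B\cup I)$-component. Suppose $(Z,J)$ is a piece of depth $i$, so that $|J|=r-i+1$ and $Z$ is a $(J\cup I)$-component. Choose $o\in J$ such that $Z$ consists of at most $K$ $o$-cells. We call $o$ the *pivot* of the piece and these cells its *pivot cells*. If $i<r$, the pieces of depth $i+1$ below it are the pairs $(Z',J\setminus\{o\})$, where $Z'\subseteq Z$ is a $((J\setminus\{o\})\cup I)$-component.

Every history lies in exactly one piece of each depth, and the pivots of these $r$ pieces enumerate $B$.

**Lemma 3.2.**

1. *If $(Z,J)$ has depth $i$, then $\mathrm{rank}_o(h)\ge i$ for all $h\in Z$ and $o\in J$. Consequently $Z$ lies in a single $\equiv_i$-class.*
2. *If a set $S\subseteq H$ meets at most $L$ $p$-cells for each of $i$ distinct symbols $p\in B$, then $S$ meets at most $rL$ pieces of depth $i$.*

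*Proof.* (1) The $o$-cell of $h$ lies in $Z$, hence in the $i-1$ pieces above $Z$. It therefore meets at most $K$ $p$-cells for each of their pivots $p$, and exactly one $o$-cell. These are $i$ distinct symbols. So every $(J\cup I)$-step inside $Z$ is an $R_i$-step.

(2) Let $(Z,J)$ be a piece of depth $i$ that meets $S$. Since $|J|=r-i+1$, one of the $i$ symbols, say $p$, belongs to $J$. Then $Z$ contains a whole $p$-cell that meets $S$. There are at most $rL$ such cells, and distinct pieces of the same depth are disjoint. ∎

**Lemma 3.3.** *Every $\equiv_j$-class meets at most $M=(1+rK^2|V|)^r$ pieces of depth at most $j$.*

*Proof.* Let $W$ be a class, and let $m_i$ count the pieces of depth at most $i$ that meet $W$. By (a), $m_1=1$.

Fix $i<j$. Call a fibre $F_o(h)$ *critical* if $h\in W$, $\mathrm{rank}_o(h)\ge j$, and $o$ is the pivot of a piece of depth at most $i$ containing $h$. A critical fibre is determined by such a piece, one of its pivot cells and a position. So there are at most $m_iK|V|$ critical fibres. Since $j\ge i+1$, Lemma 3.2(2) shows that each meets at most $rK$ pieces of depth $i+1$.

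Suppose that an $R_j$-step from $h\in W$ leaves the piece $(Z,J)$ of depth $i+1$ containing $h$. The step uses a symbol $o\notin J\cup I$. So $o$ is the pivot of a piece above $Z$, and $\mathrm{rank}_o(h)\ge j$. Thus $F_o(h)$ is critical.

The class $W$ is connected under $R_j$. Hence either it meets only one piece of depth $i+1$, or every such piece that it meets also meets a critical fibre. In both cases

$$m_{i+1}\le m_i+m_iK|V|\cdot rK ,$$

and the bound follows. ∎

### 3.3 Proof of Proposition 3.1

Put $N=KM$.

**Regularity.** By Lemma 3.2(1), a class $W$ of $\equiv_j$ is a union of pieces of depth $j$. By Lemma 3.3, it is a union of at most $N$ pivot cells of such pieces. Each of these cells is a clique for $R_j$, again by Lemma 3.2(1). A shortest $R_j$-path visits a clique at most twice, so it has fewer than $2N$ steps. Hence $\equiv_j$ is first-order definable from $R_j$, and it is effectively regular.

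**Property (b).** Let $X$ be one of the $N$ pivot cells covering $W$. It meets at most $K$ $p$-cells for each of $j$ symbols $p$, namely the pivots of its piece and of the pieces above. The children of $X$ therefore meet at most $K|V|$ $p$-cells for each of these symbols. By Lemma 3.2 they meet at most $rK|V|$ pieces of depth $j$, hence at most that many $\equiv_j$-classes. So the children of $W$ meet at most $NrK|V|$ classes.

Following [5], order these classes by their lexicographically least elements. For a child $h$ of a history in $W$, let $\beta_j(h)$ be the place of its class in this order, and put $\beta_j(v_\iota)=1$. This function has finite range and is first-order definable. Equivalent histories have equivalent parents, so (b) follows by induction on length.

**Property (c).** Let $\mathrm{lev}_o(h)$ be the minimum of $\mathrm{rank}_o$ on the $o$-cell $X$ of $h$, and call it $j$. Then $X$ is an $R_j$-clique, so it lies in one $\equiv_j$-class $W$.

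The symbol $o$ is the pivot of a piece containing $h$, say of depth $i$, and $X$ is one of its pivot cells. Lemma 3.2(1) gives $i\le j$. By Lemma 3.3, $W$ therefore contains at most $N$ $o$-cells of level $j$. Order them by their least elements, and let $\mathrm{idx}_o(h)$ be the place of $X$. Both functions are first-order definable, and they satisfy (c). ∎

## 4 Model-checking quasi-hierarchical instances

### 4.1 Finding the bound

**Lemma 4.1.** *Given $G$, $(B,I)$ and $K$, one can decide whether $(B,I)$ is $K$-hierarchical.*

*Proof.* Let $o\in J$. The $(J\cup I)$-component of $h$ has at most $K$ $o$-cells if and only if there are $h_1,\dots,h_K$ whose $o$-cells have a union that contains $h$ and is closed under $\sim_p$ for all $p\in J\cup I$. This is a first-order statement. ∎

On a quasi-hierarchical instance we can thus find $K$ by trying $1,2,\dots$ in turn.

### 4.2 Reduction to $\mathrm{QCTL^*_{ii}}$

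We use one result of [4]. Consider a finite Kripke structure whose states are tuples. The logic $\mathrm{QCTL^*_{ii}}$ extends $\mathrm{CTL^*}$ with quantifiers $\exists^cq$, where $c$ is a set of coordinates, and is interpreted on the unfolding of the structure. Such a quantifier chooses a valuation of $q$ on the tree. The valuation must be the same on any two paths of equal length that agree, at every step, on the coordinates in $c$.

**Theorem 4.2** ([4, Section 4]). *Model checking $\mathrm{QCTL^*_{ii}}$ is decidable for formulas in which $c\subseteq c'$ whenever $\exists^{c'}$ occurs in the scope of $\exists^c$.*

*Proof of Theorem 2.3.* Assume that each variable is quantified only once. Apply Proposition 3.1 to every block $b$, and mark the resulting objects with a superscript $b$.

**The structure.** Take a deterministic automaton that reads a history and whose state determines the last position and the values of all the functions $\beta^b_j$, $\mathrm{lev}^b_o$ and $\mathrm{idx}^b_o$. Its states, with the transitions allowed by $G$, form a Kripke structure whose unfolding is $H$. Label each state with the atoms of the last position $v$, an atom $p_v$, and atoms giving the levels and indices. Present each state as a tuple with a coordinate $(b,j)$ holding $\beta^b_j$ for all $b$ and $j$, and one more coordinate holding the state itself.

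Let $c(b,j)$ consist of the coordinates $(b,j')$ with $j'\le j$, and all coordinates $(b',j')$ such that $b$ is in the scope of $b'$. In the second case the types satisfy $B\cup I\subseteq I'$, so (a) gives ${\equiv^b_j}\subseteq{\equiv^{b'}_{j'}}$. By (b), the quantifier $\exists^{c(b,j)}$ ranges exactly over the valuations that are constant on $\equiv^b_j$-classes.

**Coding strategies.** Let $x$ be quantified in block $b$ with observation $o$. Introduce propositions $q^x_{j,k,\alpha}$ for all levels $j$, indices $k$ and actions $\alpha$. Consider valuations in which each $q^x_{j,k,\alpha}$ is constant on $\equiv_j^b$-classes. Such a valuation determines, at each history $h$, the set

$$
A(h)=\{\alpha : q^x_{\mathrm{lev}^b_o(h),\,\mathrm{idx}^b_o(h),\,\alpha}\text{ holds at }h\}.
$$

It *codes* the strategy that plays $A(h)$ when this set is nonempty, and a fixed default action otherwise. For deterministic strategies, replace "nonempty" by "a singleton".

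By (c), the set $A(h)$ is constant on $o$-cells. Also by (c), distinct $o$-cells read distinct pairs of a proposition and a class, so their values can be chosen independently. The coded strategies are therefore exactly the $o$-strategies. A Boolean combination $\mathrm{allow}^x_\alpha$ of atoms states that the coded strategy allows $\alpha$.

**The formula.** Let $f$ be a partial map from agents to variables. The translation $\varphi^f$ fixes atoms and commutes with Boolean and temporal operators. Binding and unbinding update $f$. As in [4],

$$
(\mathbf E\psi)^f=\mathbf E\Bigl(\psi^f\wedge\mathbf G\bigvee_{v\in V}\ \bigvee_{\vec\alpha\in Ac^{Ag}}\bigl(p_v\wedge\mathbf Xp_{\tau(v,\vec\alpha)}\wedge\bigwedge_{a\in\mathrm{dom}f}\mathrm{allow}^{f(a)}_{\alpha_a}\bigr)\Bigr).
$$

A block $b$ with $r$ observations and body $\varphi$ is translated as

$$
\exists^{c(b,1)}Q_1\ \cdots\ \exists^{c(b,r)}Q_r.\ \varphi^f ,
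$$

where $Q_j$ lists the propositions $q^x_{j,k,\alpha}$ for all variables $x$ of the block.

**Correctness.** Take a valuation coding strategies for the variables in scope, and give each agent $a\in\mathrm{dom}f$ the strategy of $f(a)$. By induction, a formula holds at a history under this assignment if and only if its translation holds at the same node under the valuation. For $\mathbf E$, the added conjunct says that the path follows the agents' strategies. For a block, all propositional quantifiers are existential, so together they choose one coded strategy for each variable. The other cases are immediate.

The sets $c(b,j)$ increase along every branch of $\Phi^\emptyset$. Theorem 4.2 thus decides whether $G\models\Phi$. ∎

## 5 The frontier of decidability

A lower bound for a fixed game needs a way to read strategies: if actions have no effect, all strategies are alike. We therefore allow unobserved bookkeeping.

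A game $G'$ is an *expansion* of $G$ if some map from its positions to those of $G$ sends the histories of $G'$ onto the histories of $G$, and each observation of $G'$ is the inverse image of the corresponding observation of $G$. The cells of $G'$ are then the inverse images of the cells of $G$, with the same intersections. So expansions preserve Definition 2.1.

For a finite ordered alphabet $\Lambda$, the expansion $G^\Lambda$ has positions $V\times\Lambda$, actions $Ac\times\Lambda$ and one new agent $a$. The old agents move in $G$ as before. The letter chosen by $a$ is stored in the next position, where no observation sees it. Atoms name the position of $G$ and the stored letter. Define the *test*

$$
(x{=}\lambda)\ :=\ (a,x)\mathbf{EX}\lambda\ \wedge\bigwedge_{\lambda'<\lambda}\neg(a,x)\mathbf{EX}\lambda' .
$$

Through these tests, an $o$-strategy denotes a labelling of the $o$-cells of $G$ by $\Lambda$. Every such labelling is denoted by a deterministic $o$-strategy. In the formulas built from tests below, agents are bound only inside tests, so the other path quantifiers range over all plays.

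### 5.1 Fixing the game

Let $\preceq$ be a preorder on observation symbols, and put ${\uparrow}o=\{p:o\preceq p\}$. A sentence *follows* $\preceq$ if $o\preceq p$ whenever $p$ is quantified in the scope of $o$. The hierarchical instances of [4] arise when $\preceq$ is the refinement order of $G$. The full logic arises when all symbols are equivalent under $\preceq$.

**Theorem 5.1.** *For every game $G$ and preorder $\preceq$, the following are equivalent.*

1. *There is $K$ such that, for all $o$, every ${\uparrow}o$-component contains at most $K$ $o$-cells.*
2. *Every sentence that follows $\preceq$ forms a quasi-hierarchical instance with $G^{\{0,1\}}$.*
3. *It is decidable which sentences that follow $\preceq$ hold in $G^{\{0,1\}}$.*

*Proof.* Assume (1). Given a block of type $(B,I)$ and a nonempty $J\subseteq B$, let $o$ be the outermost member of $J$. Then $J\cup I\subseteq{\uparrow}o$, which gives (2). Theorem 2.3 gives (2)⇒(3).

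Now suppose that (1) fails at $o$. Let $T$ be the tree of $o$-cells, and write $X\approx Y$ if $X$ and $Y$ lie in the same ${\uparrow}o$-component. Nodes of $T$ have at most $|V|$ children. Equivalent nodes have the same depth and equivalent parents, and the classes have unbounded size. We interpret the monadic second-order (MSO) theory of $(T,\mathrm{child},\approx)$ in our fragment, and then show that this theory is undecidable.

**The interpretation.** Write $[x]$ for $(x{=}1)$, so that a $p$-strategy denotes an arbitrary set of $p$-cells. Put

$$
\begin{aligned}
x\subseteq y&:=\mathbf{AG}([x]\to[y]), &
\mathrm{meet}(x,y)&:=\mathbf{EF}([x]\wedge[y]),\\
\mathrm{one}_p(x)&:=\mathbf{EF}[x]\wedge[\![y]\!]^p(\mathrm{meet}(x,y)\to x\subseteq y), &
\mathrm{child}(x,y)&:=\mathbf{EF}([x]\wedge\mathbf{EX}[y]),
\end{aligned}
$$

$$
\mathrm{adj}(x,y):=\bigvee_{p\in{\uparrow}o}\langle\!\langle z\rangle\!\rangle^p\bigl(\mathrm{one}_p(z)\wedge\mathrm{meet}(x,z)\wedge\mathrm{meet}(y,z)\bigr).
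$$

For a $p$-strategy $x$, the formula $\mathrm{one}_p(x)$ says that $x$ denotes a single cell. On single $o$-cells, $\mathrm{child}$ is the child relation of $T$, and $\approx$ is the transitive closure of $\mathrm{adj}$, which MSO can define. Translating MSO quantifiers into quantifiers with observation $o$ yields sentences that follow $\preceq$.

**Grids.** Consider a nonempty set $Y$ of equivalent nodes and an ancestor $z$ of one of them. Require that no two nodes of $Y$ have a common ancestor equivalent to $z$. Let $U$ be the set of ancestors of nodes in $Y$ that descend from a node equivalent to $z$, both inclusively. Then $U$ consists of $|Y|$ disjoint paths spanning the same depths, and two nodes of $U$ are equivalent exactly when they have the same depth.

Guess a colouring of $T$ with $|V|$ colours that distinguishes siblings. It defines a lexicographic order, which orders the paths in the same way at every depth of $U$. This makes $U$ an MSO-definable rectangular grid.

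Grids of size at least $k\times k$ arise for every $k$. Indeed, a class with at least $k|V|^k$ nodes has at least $k$ distinct ancestors $k$ levels higher. Finally, for every Turing machine, an MSO sentence about grids can say that the grid carries a halting computation. The theory is therefore undecidable. ∎

### 5.2 Fixing the prefix

Let $\pi$ be a prefix of existential and universal strategy quantifiers. A *$\pi$-sentence* is $\pi$ followed by a formula without strategy quantifiers.

Let $\mathcal P$ be a set of preorders on the observations of $\pi$. A game *conforms* to $\mathcal P$ if, at every history $h$, some ${\preceq}\in\mathcal P$ has the following property: whenever $o\preceq p$, the $p$-cell of $h$ is contained in its $o$-cell. The preorder may thus change along a play.

A preorder *fits* $\pi$ if any two observations of the same block are comparable, and $o\preceq p$ whenever $o$ occurs in an earlier block than $p$.

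**Theorem 5.2.** *Model checking $\pi$-sentences on the games that conform to $\mathcal P$ is decidable if and only if every member of $\mathcal P$ fits $\pi$. In that case all these instances are $1$-hierarchical.*

*Proof.* Suppose that all members fit. Take a block of type $(B,I)$, a nonempty $J\subseteq B$ and a $(J\cup I)$-component $Z$. Let $X$ be a largest cell in $Z$ among those of the symbols in $J$. A cell of a symbol in $I$ that meets $X$ is contained in $X$. A cell of a symbol in $J$ that meets $X$ is comparable with $X$, so it is also contained in $X$. Hence $Z=X$, and Theorem 2.3 applies.

Suppose that some ${\preceq}\in\mathcal P$ does not fit. By transitivity, one of the following two cases occurs. In each we use two variables of $\pi$ and ignore the others. Negating the quantifier-free part if necessary, we may assume that the first of the two is existential.

**Two incomparable symbols $o,p$ in one block.** Take an instance of two-player distributed synthesis, which is undecidable ([20, 21], or Proposition 5.5 below). Attach the two players' relations to $o$ and $p$. Interpret each symbol $q$ as the intersection of those of the two relations whose symbol is $\preceq q$. The game conforms to $\{\preceq\}$, and $o,p$ keep their relations.

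**Symbols $o\not\preceq p$ in consecutive blocks.** Let $G$ have positions $s,t$, initial position $s$, and moves $s\to s$, $s\to t$ and $t\to t$. A symbol $q$ sees the position if $o\preceq q$, and sees nothing otherwise. Let $\Lambda$ be a set of at least two Wang tiles. Then $G^\Lambda$ conforms to $\{\preceq\}$.

The existential $o$-strategy $x$ places a tile on each point $(i,n)$ with $1\le i\le n$, represented by the history $s^it^{n-i}$. The universal $p$-strategy $y$ marks a set of lengths, through the test $m:=(y{=}\lambda_1)$ for a fixed tile $\lambda_1$. Put

$$
\begin{aligned}
\psi_0(\lambda)&:=(s\wedge\neg m)\,\mathbf U\,\bigl(s\wedge m\wedge\mathbf Xt\wedge\mathbf X(\neg m\,\mathbf U\,(m\wedge x{=}\lambda))\bigr),\\
\psi_1(\lambda)&:=(s\wedge\neg m)\,\mathbf U\,\bigl(s\wedge m\wedge\mathbf X(s\wedge\mathbf Xt)\wedge\mathbf X(\neg m\,\mathbf U\,(m\wedge x{=}\lambda))\bigr).
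\end{aligned}
$$

If the first two marked lengths are $i<n$, then $\mathbf E\psi_0(\lambda)$ and $\mathbf E\psi_1(\lambda)$ say that $\lambda$ is the tile at $(i,n)$ and at $(i+1,n)$ respectively. With fewer than two marks, both are false.

Take the conjunction of $\neg(\mathbf E\psi_0(\lambda)\wedge\mathbf E\psi_1(\lambda'))$ over horizontally incompatible pairs $(\lambda,\lambda')$, and of $\neg\mathbf{EF}(x{=}\lambda\wedge\mathbf{EX}(t\wedge x{=}\lambda'))$ over vertically incompatible pairs. The resulting sentence holds if and only if the infinite triangle can be tiled. By compactness this is equivalent to tiling the plane, which is undecidable [3]. ∎

### 5.3 Fixing both

**Theorem 5.3.** *Let $\pi$ be a prefix with set of observations $\Omega$. Let $G$ be a game in which every cell of a symbol in $\Omega$ has at most $b$ elements. Model checking $\pi$-sentences on the expansions of $G$ is decidable if and only if the $\Omega$-components have bounded size. In that case all these instances are quasi-hierarchical.*

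*Proof.* Bounded components give quasi-hierarchical instances. Suppose that the components are unbounded.

We reduce from the halting problem for two-counter machines [19]. Their instructions are increments, decrements (blocked at zero) and zero tests, and we assume that they halt only with empty counters.

A *witness* labels each history $h$ with an instruction or "idle", and with two flags, *alive* and *leader*. For each counter $c$, it also gives a bit $t_c(h)$ and numbers $s_{c,p}(h)\in\{-1,0,1\}$ for $p\in\Omega$. Let $\varepsilon_c(h)$ be $1$ if $h$ is a leader that increments $c$, let it be $-1$ if $h$ is a leader that decrements $c$, and $0$ otherwise. We require the following.

1. Alive histories are closed under prefixes, and no play stays alive forever. The bits $t_c$ vanish at the root and at histories that are not alive.
2. The leaders are the prefixes of one alive history. They carry some idles, followed by a path of instructions from the initial to the halting control state.
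3. If $h$ carries a zero test for $c$, then $t_c(h)=0$. For every $h$,
$$t_c(h)+\varepsilon_c(h)=\sum_{h'\text{ child of }h}t_c(h')+\sum_{p\in\Omega}s_{c,p}(h).$$
4. On each $p$-cell, the instruction is constant and $s_{c,p}$ sums to zero.

**A witness gives a halting run.** Extend $t_c$ and $\varepsilon_c$ additively to components. Summing (3) over a component $Z$ and using (4) shows that $t_c(Z)+\varepsilon_c(Z)$ is the sum of $t_c$ over the components whose parents lie in $Z$.

By König's lemma, finitely many histories are alive. A component without a leader has no descendant with a leader. By induction from the deep levels upwards, $t_c$ vanishes on all such components.

Along the leaders' components, $t_c$ therefore starts at zero, changes as the instructions prescribe, and stays nonnegative. The instruction is constant on a component, so the zero tests are correct.

**A halting run gives a witness.** Let the run have $k$ steps. Take a component with at least $k|V|^k$ histories. It has at least $k$ ancestors $k$ levels higher. This gives $k$ disjoint paths whose $i$th nodes lie in a common component $Z_i$, for $0\le i\le k$. Declare the nodes of these paths and their prefixes alive.

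The leaders are the prefixes of the first path's node in $Z_{k-1}$. Write instruction number $i+1$ on $Z_i$ for $i<k$, and "idle" elsewhere. If $c$ has value $v$ after $i$ steps, set $t_c=1$ on the first $v$ paths in $Z_i$, and set $t_c=0$ everywhere else.

With all $s_{c,p}$ zero, the equation in (3) can fail in $Z_i$ only by a surplus of one at one history and a deficit of one at another. Join the first to the second by a shortest path in $Z_i$. For each step $h\sim_ph'$ on it, set $s_{c,p}(h)=1$ and $s_{c,p}(h')=-1$. This gives a witness.

**Expressing witnesses.** The size of the current $p$-cell, and the lexicographic place of the current history in it, are regular functions. Store them in the positions by an expansion. Then add an alphabet $\Lambda$ whose letters are $b$-tuples of labels together with a mark bit.

By negation, assume that the first variable $x$ of $\pi$ is existential. It describes an arbitrary labelling of $H$: the label of $h$ is the entry of its tuple at the place of $h$. Conditions (1)–(3) consist of constraints between a history and its children, constraints at the root, and $\mathbf{AF}\neg\text{alive}$. They are expressible using tests of $x$.

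For (4), choose for each $p\in\Omega$ a variable $y$ of $\pi$ with observation $p$, taking $y=x$ for the observation of $x$. Read its value as a list of labels for the current $p$-cell. Let *agree* say that this list gives the current history its true label, and let *ok* say that the list satisfies (4). Add the conjunct

- $\mathbf{AG}(\mathit{agree}\wedge\mathit{ok})$ if $y$ is existential;
- $\neg\bigl(\mathbf{EF}\,\mathit{marked}\wedge\mathbf{AG}(\mathit{marked}\to\mathit{agree}\wedge\neg\mathit{ok})\bigr)$ if $y$ is universal, where *marked* tests the mark bit of $y$.

Under its quantifier, either conjunct says that (4) holds on all $p$-cells. Each conjunct involves at most one variable besides $x$, so the quantifiers distribute over the conjunction. The sentence holds if and only if a witness exists. ∎

The criteria of Theorems 5.1 and 5.3 are semi-decidable by Lemma 4.1. They cannot be replaced by decidable ones.

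**Corollary 5.4.** *The criteria of Theorems 5.1 and 5.3 are undecidable, and so is quasi-hierarchy of an instance.*

*Proof.* Gillibert [15] proved that it is undecidable whether a permutation $g$ of $\Sigma^*$, given by an invertible Mealy automaton, has finite order.

Build a game in which an agent secretly chooses a mode, $0$ or $1$, and produces a word $u$ letter by letter. One observation sees $u$. The other sees $u$ in mode $0$ and $g(u)$ in mode $1$. Cells have at most two elements, and the components below the root are the sets $\{0,1\}\times C$, for $C$ an orbit of $g$. They are bounded if and only if $g$ has finite order. Take the full logic in Theorem 5.1, and two existential quantifiers in the other two cases. ∎

For existential prefixes and unbounded cells, there is a natural weakening of Definition 2.1. A *chain* is a sequence of distinct cells in which consecutive cells intersect, and one may ask only that chains have bounded length. Graphs without long paths fall into finitely many classes up to homomorphic equivalence, and finiteness of this kind drives the procedure of [6] for observable objectives. For LTL objectives it does not suffice.

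**Proposition 5.5.** *There is a game $G_0$ with four positions and two observations $o,p$ in which every chain has at most seven cells, such that model checking the sentences*

$$\langle\!\langle x\rangle\!\rangle^p\langle\!\langle y\rangle\!\rangle^o(a,x)(b,y)\mathbf A\psi,\qquad\psi\in\mathrm{LTL},$$

*on its expansions is undecidable.*

*Proof.* The positions are $m_0,m_1,c_0,c_1$, and $m_0$ is initial. An environment moves from $m_0$ or $m_1$ to any of $m_0,m_1,c_1$, and from $c_0$ or $c_1$ to $c_0$. Observation $o$ sees the subscript. Observation $p$ sees only whether the position is $c_1$.

At each length, one $p$-cell consists of the histories that avoid $c_1$. Every $o$-cell meets at most one other $p$-cell, determined by the last subscript $1$. Chains that avoid the first cell thus have at most three cells, and all chains have at most seven.

**An undecidable problem.** A *row* is a word in ${\vdash}\Gamma^*{\dashv}$ whose adjacent letters satisfy a given horizontal relation. A vertical relation on letters is also given, which relates each end marker only to itself. A row is *initial* if it uses only letters from a given subalphabet. We ask whether there is an infinite sequence of rows of equal length, vertically compatible letter by letter, with infinitely many initial rows.

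This is undecidable. Use the standard tile encoding of a machine that simulates a given Turing machine in the available space, and that clears its tape and restarts if the simulation halts.

**The objective.** Expand $G_0$ with agents $a$ and $b$, each of whom records a letter and a flag at every step. Call a play *main* if it avoids $c_1$, and call its visits to $m_1$ *launches*. On all main plays, $a$ writes the same word $w$, which we read from time $1$.

The objective first requires that, from a visit to $c_1$ onwards, $b$ write the same flags as $a$. On a main play, $b$ cannot tell whether the last subscript $1$ came from $c_1$. So after a launch at time $t$, and until the next launch, her flags follow a sequence that depends only on $t$. Let $f(t)$ be one plus the time of the first raised flag in that sequence. The team thus chooses a word $w$ and pointers $f(t)>t$, and any such choice can be implemented.

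On main plays the objective requires the following.

- The word $w$ is a concatenation of rows, infinitely many of them initial.
- If there is a last launch, at time $t$, then $f(t)$ exists, lies in the next row, and $w_t,w_{f(t)}$ are vertically compatible.
- Suppose that the launches $t_0<t_1<\cdots$ occur once in each row from some row on, and never before. Put $\delta_i=t_{i+1}-f(t_i)$. If all $\delta_i$ are nonnegative, or all are nonpositive, then only finitely many are nonzero.

The sign of $\delta_i$ can be read from the flags between $t_i$ and $t_{i+1}$. All these conditions are first-order properties of the play, hence expressible in LTL.

Given a solution of the row problem, let each pointer go to the same offset in the next row. The offsets of successive launches then differ by $\delta_i$ and are bounded, so the team wins.

**Winning pointers are eventually exact.** The argument is in the spirit of those for lossy channels [1]. Suppose that the team wins. Let $f_n(d)$ be the offset in row $n+1$ to which offset $d$ of row $n$ points. Let $S(d)$ be the statement:

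> for all large $n$, row $n$ has an offset $d$, $f_n(d)=d$, and $f_n(e)>d$ for all offsets $e>d$.

The left marker gives $S(0)$. Assume $S(d)$. From some row on, offset $d$ carries $\dashv$ either always or never. In the second case we prove $S(d+1)$.

First let the environment launch at offset $d+1$ in a late row. Afterwards it launches at the target of the pointer if that target is $d+1$, and one place before the target otherwise. By $S(d)$ all these launches have offset at least $d+1$. All $\delta_i$ are nonpositive, so they are eventually zero. Hence $f_n(d+1)=d+1$ for all large $n$.

Next suppose that infinitely many rows have an offset $e>d+1$ with $f_n(e)=d+1$. Starting late enough, let the environment launch at $e$ in these rows and at $d+1$ in the others. All $\delta_i$ are nonnegative and infinitely many are positive, a contradiction. This proves $S(d+1)$.

If $S(d)$ held for all $d$, the environment could launch at offset $d$ until $S(d+1)$ is in force, then move to $d+1$, and so on. This again gives nonnegative $\delta_i$ with infinitely many positive. So the induction stops at an offset that eventually always carries $\dashv$. From some row on, all rows have the same length and all pointers preserve offsets. These rows solve the problem. ∎

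## 6 Applications

### 6.1 Public actions

Suppose that, after a first move that may be secret, every position records the last joint action and every observation sees it. This is the setting of [2]. A history is determined by its second position and the later joint actions, and these actions are constant on a component. So components have at most $|V|$ elements, and *every* sentence forms a $|V|$-hierarchical instance. Public actions and hierarchical information are thus cases of the same theorem.

### 6.2 Recurring hierarchical information

Call a history *ordered* if its cells for the symbols in $B$ are totally ordered by inclusion. Following [9], a game has *recurring hierarchical information* if every play has infinitely many ordered prefixes. This includes the games in which every history is ordered, with an order that may change.

**Proposition 6.1.** *In a game with recurring hierarchical information, $(B,\emptyset)$ is $K$-hierarchical for some $K$.*

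*Proof.* The ordered histories form a regular set. Let a deterministic automaton with $g$ states recognise it and remember the last position. If $g+1$ consecutive prefixes of a history were unordered, pumping would give a play with only finitely many ordered prefixes. The root is ordered. So every history $h$ has an ordered prefix of some length $t(h)\ge|h|-g$.

Fix a nonempty $J\subseteq B$ and a $J$-component $Z$. For $h\in Z$, let $X(h)$ be the largest of the cells of this prefix for the symbols in $J$. Let $U(h)$ be the set of histories of length $|h|$ that have a prefix in $X(h)$. We use two facts.

(i) If $h\sim_oh'$ with $o\in J$, then $h'\in U(h)$. This follows from the maximality of $X(h)$.

(ii) If $h\in U(h')$ and $t(h)\le t(h')$, then $U(h')\subseteq U(h)$. Indeed, $X(h')$ is an $o$-cell for some $o\in J$. Every history in $U(h')$ is $\sim_o$-equivalent to $h$ up to length $t(h')$, hence up to length $t(h)$. Its prefix of length $t(h)$ therefore lies in $X(h)$.

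Join $h,h'\in Z$ by an edge if $h\in U(h')$ and $h'\in U(h)$. By (i) this graph is connected. Suppose that $h'$ is adjacent to $h$ and $h''$, and that $t(h')\ge t(h),t(h'')$. Then (ii) gives $h,h''\in U(h')\subseteq U(h)\cap U(h'')$, so $h$ and $h''$ are adjacent.

Choose $h_0\in Z$ with $t(h_0)$ minimal. Along a shortest path from $h_0$, the value of $t$ never decreases, since the first decrease would give a shortcut. By (ii) the sets $U$ decrease along the path, so $Z\subseteq U(h_0)$. If $X(h_0)$ is an $o$-cell, then $U(h_0)$ meets at most $|V|^g$ $o$-cells. So $K=|V|^g$ works. ∎

### 6.3 Synthesis and equilibria

**Corollary 6.2.** *Let $B$ be the set of the players' observations, and consider games in which $(B,\emptyset)$ is $K$-hierarchical for some $K$, for instance games with recurring hierarchical information. For arbitrary LTL objectives, distributed synthesis is decidable on these games. With deterministic strategies, so are the existence of Nash equilibria and cooperative rational distributed synthesis.*

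*Proof.* Distributed synthesis is expressed by a single block of type $(B,\emptyset)$. For deterministic strategies, [4, Section 7] expresses the other two problems by one outer block with observations $B$, whose inner quantifiers all have perfect information. Adding the identity relation to $I$ does not change the components. These instances are therefore quasi-hierarchical, and Theorem 2.3 applies. ∎

## 7 Conclusion

We extended the decidability of model checking $\mathrm{SL_{ii}}$ from hierarchical to quasi-hierarchical instances. The new condition bounds the number of information sets in a common-knowledge class. It is necessary as well as sufficient for fragments defined by a nesting rule on a fixed game, for a fixed prefix under changing hierarchies, and for every prefix on games with bounded information sets.

Two questions remain open. The first is to classify pairs of a game and a prefix when information sets are unbounded. Corollary 5.4 shows that the answer cannot be a decidable criterion, and Proposition 5.5 shows that it is not bounded chain length. The second is the exact complexity as a function of $K$ and the formula. The problem is non-elementary, since it contains the hierarchical instances of [4], and we have not tried to optimise our reduction.
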